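\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\ST}[1]{\mathcal{ST}(#1)}
\newcommand{\RST}[1]{\mathcal{RST}(#1)}
\newcommand{\HST}[1]{\mathcal{HST}(#1)}
\newcommand{\DST}[1]{\mathcal{DST}(#1)}
\newcommand{\HSTz}[1]{\mathcal{HST}_0(#1)}
\newcommand{\DSTz}[1]{\mathcal{DST}_0(#1)}
\newcommand{\SG}[1]{\mathcal{SG}(#1)}
\newcommand{\ESG}[1]{\mathcal{ESG}(#1)}
\newcommand{\PRSG}[1]{\mathcal{PRSG}(#1)}
\newcommand{\Gr}[1]{\mathrm{G}(#1)}
\newcommand{\He}{\mathrm{H}}
\newcommand{\un}[1]{\underline{#1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{Even Steinhaus graphs and dihedrally symmetric Steinhaus triangles: a short proof}
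\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a binary Steinhaus triangle, each entry below the first row is the sum modulo $2$ of the two entries above it. Such a triangle, read as the upper half of an adjacency matrix, defines a Steinhaus graph. Chappelon attached a triangle $\theta(G)$ of size $2n-1$ to each Steinhaus graph $G$ of order $n$. He proved that $\theta$ induces an isomorphism between the graphs with all degrees even and the dihedrally symmetric triangles whose first row has an even number of ones. We deduce this theorem from one identity, valid for every $G$: the sum of the two non-trivial rotations of $\theta(G)$ is $\theta(G^*)$, where $G^*$ is the Steinhaus graph in which the neighbourhood of the last vertex records the degree parities of $G$. The proof uses only the local rule. In the last part, we recover the known explicit bases of even and parity-regular Steinhaus graphs.
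\end{abstract}

\noindent\textbf{\textit{MSC2010:}} 05B30, 05C50, 05A10, 11B65.\\[1ex]
\textbf{\textit{Keywords:}} Steinhaus triangles, dihedral symmetry, Steinhaus graphs, even graphs, parity-regular graphs.

\tableofcontents

\section{Introduction}

A \emph{Steinhaus triangle of size $N$} is a down-pointing array $T=(t_{i,j})_{1\le i\le j\le N}$ with entries in $\mathbb{Z}/2\mathbb{Z}$ that obeys the local rule
\begin{equation}\tag{LR}\label{LR}
t_{i,j}=t_{i-1,j-1}+t_{i-1,j}\qquad(2\le i\le j\le N).
\end{equation}
Every binary sequence $S$ is the first row of exactly one such triangle, written $\nabla S$. The triangles of size $N$ form a vector space $\ST{N}$. They originate in a problem of Steinhaus \cite{Steinhaus}, solved by Harborth \cite{Harborth}.

The rule \eqref{LR} says that the three entries of each small down-pointing triangle add up to $0$. It is therefore preserved by the rotations and reflections of the array. The rotations $r$, $r^2$ and the reflection $h$ that reverses each row are given by
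\begin{equation}\label{eq:rh}
r(T)_{i,j}=t_{j-i+1,\,N-i+1},\qquad
r^2(T)_{i,j}=t_{N-j+1,\,N+i-j},\qquad
h(T)_{i,j}=t_{i,\,N+i-j},
\end{equation}
and they satisfy $r^3=h^2=id$ and $hrh=r^2$. The triangles fixed by $h$, by $r$, or by both are called \emph{horizontally}, \emph{rotationally} or \emph{dihedrally symmetric}. They form subspaces $\HST{N}$, $\RST{N}$ and $\DST{N}$. The dimensions of these spaces were found by Barb\'e \cite{Barbe}, and explicit descriptions appear in \cite{BM,C22}. We write $\HSTz{N}$ and $\DSTz{N}$ for the subspaces of $\HST{N}$ and $\DST{N}$ in which the first row has sum $0$.

Let $S$ have length $n-1\ge0$ and let $\nabla S=(a_{i,j})$. The \emph{Steinhaus graph} $\Gr{S}$ has vertices $v_1,\ldots,v_n$, and its edges are the pairs $v_iv_{j+1}$ with $1\le i\le j\le n-1$ and $a_{i,j}=1$. These graphs, introduced by Molluzzo \cite{Molluzzo}, form a vector space $\SG{n}$. A graph is \emph{even} if all its degrees are even, and \emph{parity-regular} if they all have the same parity. The corresponding subspaces are $\ESG{n}$ and $\PRSG{n}$. Dymacek \cite{Dymacek} showed that an even Steinhaus graph has a doubly symmetric adjacency matrix and that $\dim\ESG{n}=\lfloor (n-1)/3\rfloor$. The first of these results has a shorter proof in \cite{C09}. The space $\PRSG{n}$ was used by Augier and Eliahou \cite{AE} to look for regular Steinhaus graphs.

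The main theorem of Chappelon's paper \cite[Theorem~6.1 and Corollary~6.3]{C22} links the two subjects. For an explicit linear map $\theta:\SG{n}\to\ST{2n-1}$, a graph $G$ is even exactly when $\theta(G)$ is dihedrally symmetric, and $\theta$ restricts to an isomorphism from $\ESG{n}$ onto $\DSTz{2n-1}$. The original proof is the only one we know of. It computes the parity of $\deg(v_i)$ in three cases and, for $i\ge2$, under the hypothesis that a certain column of $\theta(G)$ is already symmetric. The two implications are then treated separately, one of them by an induction that establishes the symmetry column by column. Both depend on criteria for symmetry developed beforehand \cite[Propositions~4.1--4.3 and~5.1, Corollary~5.3]{C22}.

Here we replace this argument by the identity
\[
(r+r^2)\,\theta(G)=\theta(G^*),
\]
where $G^*$ is the Steinhaus graph in which $v_n$ is adjacent to $v_{n-i}$ exactly when $v_i$ has odd degree in $G$. The left side vanishes if and only if $\theta(G)$ is rotationally symmetric, and the right side if and only if $G$ is even. Since the identity holds for every $G$, it gives both implications at once, without the induction or the criteria. The map $\theta$, the elementary facts of Section~\ref{sec:prel} and the idea of telescoping a degree come from \cite{C09,C22}. The new point is that the degree parities can be read in $(r+r^2)\theta(G)$, at positions that determine this triangle.

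Section~\ref{sec:prel} defines $\theta$ and Section~\ref{sec:even} proves the theorem. No earlier result is assumed. Section~\ref{sec:bases}, which is not needed for the proof, derives the bases of $\ESG{n}$ and $\PRSG{n}$ that are the principal application of the theorem in \cite{C22}.

\section{Preliminary results}\label{sec:prel}

This section describes the space $\HSTz{2n-1}$ and identifies it with $\SG{n}$. A sequence is \emph{symmetric} if it equals its reverse. The sum of a symmetric sequence is $0$ when its length is even, and is its middle term when its length is odd.

\begin{lem}\label{lem:rows}
Let $T\in\HSTz{N}$. Then every row of $T$ has sum $0$, and $(r+r^2)(T)$ belongs to $\HSTz{N}$.
\end{lem}

\begin{proof}
By \eqref{LR}, the sum of a row other than the first is the sum of the two ends of the preceding row, and these are equal. Next, $h$ commutes with $r+r^2$, so it fixes $(r+r^2)(T)$. The first rows of $r(T)$ and $r^2(T)$ are the right side and the reversed left side of $T$, so their sums cancel.
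\end{proof}

A triangle $B=(b_{i,j})\in\ST{2n-1}$ is determined by its second row and by the middle entry $b_{1,n}$ of its first row, and both can be chosen freely. For $S=(a_1,\ldots,a_{n-1})$, Chappelon's triangle $\theta(\Gr{S})$ is the one with $b_{1,n}=0$ and with second row
\[
ir(S)=(a_1,a_{n-1},a_2,a_{n-2},\ldots,a_{n-1},a_1),
\]
obtained by interlacing $S$ with its reverse.

\begin{lem}\label{lem:theta}
The linear map $\theta$ is an isomorphism from $\SG{n}$ onto $\HSTz{2n-1}$. If $\theta(\Gr{S})=(b_{i,j})$, then $\nabla S=(b_{2i,2j})_{1\le i\le j\le n-1}$.
\end{lem}

\begin{proof}
The reflection $h$ reverses the second row and keeps $b_{1,n}$. Hence $B\in\HSTz{2n-1}$ if and only if $b_{1,n}=0$ and the second row is symmetric. A symmetric second row equals $ir(S)$ for exactly one $S$, namely $S=(b_{2,2j})_{1\le j\le n-1}$. This proves the first claim. Applying \eqref{LR} twice gives
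\begin{equation}\label{eq:twice}
b_{2i,2j}=b_{2i-2,2j-2}+b_{2i-2,2j}\qquad(2\le i\le j\le n-1),
\end{equation}
so $(b_{2i,2j})$ is a Steinhaus triangle, and its first row is $S$.
\end{proof}

\section{Even Steinhaus graphs}\label{sec:even}

We can now state the theorem in full and prove it.

\begin{thm}[Chappelon \cite{C22}]\label{thm:main}
Let $n\ge1$. A graph $G\in\SG{n}$ is even if and only if $\theta(G)$ is dihedrally symmetric. Moreover, $\theta$ restricts to an isomorphism from $\ESG{n}$ onto $\DSTz{2n-1}$.
\end{thm}

The only computation is contained in the next lemma.

\begin{lem}\label{lem:deg}
Let $G\in\SG{n}$, let $\theta(G)=(b_{i,j})$ and let $(r+r^2)\theta(G)=(c_{i,j})$. Then, for $1\le i\le n-1$, we have in $\mathbb{Z}/2\mathbb{Z}$
\[
\deg(v_i)=b_{2,2i}+b_{2i-1,2i}=c_{2n-2i,\,2n-2}.
\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:deg}]
By Lemma~\ref{lem:theta}, counting the neighbours before and after $v_i$ gives
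\[
\deg(v_i)=\sum_{k=1}^{i-1}b_{2k,2i-2}+\sum_{j=i}^{n-1}b_{2i,2j}
=\sum_{k=1}^{i-1}(b_{2k,2i}+b_{2k+2,2i})+\sum_{j=2i-1}^{2n-2}b_{2i-1,j},
\]
where we used \eqref{eq:twice} in the first sum and \eqref{LR} in the second. The first sum telescopes to $b_{2,2i}+b_{2i,2i}$. The second runs over all of row $2i-1$ except its last entry. This row is symmetric and has sum $0$ by Lemma~\ref{lem:rows}, so the second sum equals $b_{2i-1,2i-1}$. Thus
\[
\deg(v_i)=b_{2,2i}+b_{2i,2i}+b_{2i-1,2i-1}=b_{2,2i}+b_{2i-1,2i}.
\]
Finally, \eqref{eq:rh} gives $c_{2n-2i,2n-2}=b_{2i-1,2i}+b_{2,2n+1-2i}$, and $b_{2,2n+1-2i}=b_{2,2i}$ because the second row is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:rows} and~\ref{lem:theta}, there is a unique $G^*\in\SG{n}$ such that
\begin{equation}\label{eq:key}
(r+r^2)\,\theta(G)=\theta(G^*),
\end{equation}
and the triangle of $G^*$ is $(c_{2i,2j})$. By Lemma~\ref{lem:deg}, its right side, read upwards, is $\deg(v_1),\ldots,\deg(v_{n-1})$ modulo $2$, the degrees being taken in $G$. A Steinhaus triangle is zero if and only if its right side is zero, as that side is the first row of its image under $r$. Since $r+r^2=r(id+r)$, we obtain
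\[
r\,\theta(G)=\theta(G)\iff\theta(G^*)=0\iff\deg(v_1),\ldots,\deg(v_{n-1})\text{ are even}.
\]
The first condition means that $\theta(G)$ is dihedrally symmetric, because $h$ always fixes $\theta(G)$. The last means that $G$ is even, because the sum of all $n$ degrees is even. The isomorphism of Lemma~\ref{lem:theta} therefore maps $\ESG{n}$ onto $\HSTz{2n-1}\cap\RST{2n-1}=\DSTz{2n-1}$.
\end{proof}

Figure~\ref{fig} illustrates \eqref{eq:key} for $G=\Gr{010}$, whose degrees are $1,2,2,1$. Here $G^*=\Gr{100}$.

\begin{figure}[htbp]
\[
\begin{array}{c}
1\quad1\quad1\quad0\quad1\quad1\quad1\\
\un{0}\quad0\quad\un{1}\quad1\quad\un{0}\quad0\\
0\quad1\quad0\quad1\quad0\\
\un{1}\quad1\quad\un{1}\quad1\\
0\quad0\quad0\\
\un{0}\quad0\\
0
\end{array}
\qquad\xrightarrow{\ r+r^2\ }\qquad
\begin{array}{c}
1\quad0\quad0\quad0\quad0\quad0\quad1\\
1\quad0\quad0\quad0\quad\un{0}\quad1\\
1\quad0\quad0\quad0\quad1\\
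1\quad0\quad\un{0}\quad1\\
1\quad0\quad1\\
\un{1}\quad1\\
0
\end{array}
\]
\caption{On the left, $\theta(\Gr{010})$ with $\nabla(010)$ underlined. On the right, the underlined entries, read upwards, are the parities of $\deg(v_1)$, $\deg(v_2)$, $\deg(v_3)$.}\label{fig}
\end{figure}

\begin{rem}
For $2\le i\le n-1$, the proof of \cite[Theorem~2.2]{C09} expresses the parity of $\deg(v_i)$ as a sum of four entries of the adjacency matrix. The first equality of Lemma~\ref{lem:deg} is a form of that formula, in which three of the four terms merge into the single entry $b_{2i-1,2i}$ of $\theta(G)$.
\end{rem}

As in \cite{C22}, Dymacek's symmetry theorem follows at once.

\begin{cor}[Dymacek \cite{Dymacek}]
The adjacency matrix of a graph $G\in\ESG{n}$ is doubly symmetric; that is, $v_i\mapsto v_{n+1-i}$ is an automorphism of $G$.
\end{cor}

\begin{proof}
Since $r^2$ and $h$ fix $\theta(G)$, we have $b_{2i,2j}=b_{2n-2j,2n-2i}$ by \eqref{eq:rh}. So $v_iv_{j+1}$ is an edge if and only if $v_{n-j}v_{n+1-i}$ is an edge.
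\end{proof}

\section{Explicit bases}\label{sec:bases}

In this section, we recover the bases of \cite{C22} for rotationally and dihedrally symmetric triangles, and then transfer them to graphs. The triangles used and the idea of removing the border repeatedly are taken from that paper. Looking only at the innermost non-zero layer allows us to do without its generating index sets.

\subsection{Bases of \texorpdfstring{$\RST{N}$ and $\DST{N}$}{RST(N) and DST(N)}}

For integers $x$ and $k$, put $\binom{x}{k}=x(x-1)\cdots(x-k+1)/k!$ if $k\ge0$, and $\binom{x}{k}=0$ otherwise. For $0\le k<N$ and any integer $\ell$, Pascal's identity shows that
\[
P_{k,\ell}=\left(\binom{\ell+j-i}{k+1-i}\bmod 2\right)_{1\le i\le j\le N}
\]
is a Steinhaus triangle. Its row $k+1$ consists of ones. The map $\rho=id+r+r^2$ takes rotationally symmetric values. Let $U_m=\rho(\nabla(1\cdots1))\in\RST{m}$. The first row of $U_m$ is $(1)$ for $m=1$, $(00)$ for $m=2$ and $(01\cdots10)$ for $m\ge3$. Finally, let
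\[
K_N=\{k\in\mathbb{Z}\mid k\ge0,\ N-3k\ge1,\ N-3k\ne2\}.
\]

\begin{thm}[Chappelon \cite{C22}]\label{thm:bases}
Let $N\ge1$.
\begin{enumerate}[i)]
\item For any integers $\ell_k$, the triangles $\rho(P_{k,\ell_k})$ with $k\in K_N$ form a basis of $\RST{N}$.
\item The triangles $\rho(P_{k,(k-N)/2})$ with $k\in K_N$ and $k\equiv N\pmod 2$ form a basis of $\DSTz{N}$. Together with $U_N$ when $N$ is odd, they form a basis of $\DST{N}$.
\end{enumerate}
\end{thm}

Let $\He(T)=(t_{i+1,j+2})_{1\le i\le j\le N-3}$ be the triangle $T$ with its three sides removed, the empty triangle being regarded as zero. The linear map $\He$ commutes with $r$. The \emph{depth} of a non-zero triangle $T$ is the largest $k$ such that $\He^k(T)\neq0$.

\begin{lem}\label{lem:depth}
If a non-zero $T\in\RST{N}$ has depth $k$, then $k\in K_N$ and $\He^k(T)=U_{N-3k}$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:depth}]
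The triangle $\He^k(T)=(u_{i,j})$, of size $m=N-3k$, is non-zero and fixed by $r$. The case $m=1$ is clear. If $m=2$, its three entries would be equal and have sum $0$, so they would vanish. If $m\ge3$, then $\He^{k+1}(T)=0$ gives $u_{1,2}=\cdots=u_{1,m-1}$. By rotation, $u_{2,2}=u_{1,m-1}$ and $u_{1,m}=u_{1,1}=u_{1,2}+u_{2,2}=0$. The first row is therefore $(01\cdots10)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bases}]
Triangles of distinct depths are linearly independent. By Lemma~\ref{lem:depth}, the sum of two triangles of $\RST{N}$ of equal depth is zero or has smaller depth. Hence, in any subspace of $\RST{N}$, we get a basis by choosing one triangle of each depth that occurs.

For $k\in K_N$, we have $\He^k(P_{k,\ell})=\nabla(1\cdots1)$. Thus $\He^k\rho(P_{k,\ell})=U_{N-3k}\ne0$ and $\He^{k+1}\rho(P_{k,\ell})=0$, so $\rho(P_{k,\ell})$ has depth $k$. This proves i).

Let $T\in\DSTz{N}$ have depth $k$. If $N-3k$ were odd, row $k+1$ of $T$ would have middle entry $1$ by Lemma~\ref{lem:depth}, and so sum $1$, contrary to Lemma~\ref{lem:rows}. Hence $k\equiv N\pmod2$. Conversely, let $k\in K_N$ have the parity of $N$. The identity $\binom{x}{k}=(-1)^k\binom{k-1-x}{k}$ shows that the first row of $P=P_{k,(k-N)/2}$ is symmetric, so $h(P)=P$. When $N$ is odd, the middle entry of this row is $\binom{(k-1)/2}{k}=0$. Therefore $P\in\HSTz{N}$, and $\rho(P)\in\DSTz{N}$ by Lemma~\ref{lem:rows}. This gives the basis of $\DSTz{N}$. Finally, the sum of the first row is a linear form on $\DST{N}$ with kernel $\DSTz{N}$. It is identically zero when $N$ is even, and takes the value $1$ at $U_N$ when $N$ is odd.
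\end{proof}

\subsection{Bases of \texorpdfstring{$\ESG{n}$ and $\PRSG{n}$}{ESG(n) and PRSG(n)}}

\begin{cor}[Chappelon \cite{C22}]
Let $n\ge1$. For $0\le q<\lfloor (n-1)/3\rfloor$, let $S_q$ be the reduction modulo $2$ of
\[
\left(\binom{q-n+2j-1}{2q}+\binom{q+n-2j}{2q-2j+3}+\binom{q-n+2}{2q-2n+2j+2}\right)_{1\le j\le n-1}.
\]
The graphs $\Gr{S_q}$ form a basis of $\ESG{n}$, which thus has dimension $\lfloor (n-1)/3\rfloor$. Together with $\Gr{0\cdots01}$ when $n$ is even, they form a basis of $\PRSG{n}$.
\end{cor}

\begin{proof}
The odd elements of $K_{2n-1}$ are the numbers $2q+1$ with $q$ in the stated range. So the triangles $\rho(P_{2q+1,q-n+1})$ form a basis of $\DSTz{2n-1}$. By \eqref{eq:rh}, their entries at the positions $(2,2j)$ are the terms of $S_q$. Lemma~\ref{lem:theta} and Theorem~\ref{thm:main} now give the basis of $\ESG{n}$. If $n$ is odd, no graph of order $n$ has all its degrees odd. If $n$ is even, the star $\Gr{0\cdots01}$ does, and adding it changes the parity of every degree.
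\end{proof}

As an example, for $n=7$ this gives the basis $\Gr{011110}$, $\Gr{101000}$ of $\ESG{7}=\PRSG{7}$.

\end{document}
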